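\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}

\title{Nearly Optimal Lower Bounds for Fewnomial Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\geq 4$, and let $g$ be a real linear combination of $n+k$ exponentials $e^{a_j\cdot y}$ whose exponents affinely span $\R^n$. When the real zero set of $g$ is smooth, it is known to have $O(n^{k-2})$ connected components. We construct $g$, with integer exponents and just two negative coefficients, whose zero set is smooth and has more than $\left(\frac{n}{2k-6}\right)^{k-3}$ compact components. So the upper bound is optimal up to one factor of $n$, and a bound independent of $n$ exists exactly when $k\leq 3$. We also prove that $n^{k-3}$ is the exact order of growth for exponent sets containing an affine relation of bounded length. Earlier constructions did not show, for any fixed $k$, that the number of components is unbounded.
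\end{abstract}

\maketitle

\section{Introduction}
Khovanskii \cite{kho} showed that the topology of the positive zero set of a real polynomial is bounded in terms of the number of variables and the number of monomials, whatever the degree. Finding the true size of such bounds is the central problem of fewnomial theory. We study the first topological invariant, the number of connected components, when the number of monomials exceeds the number of variables by a fixed amount $k$. As usual, we substitute $x_i=e^{y_i}$ and allow real exponents.

\begin{dfn}
An \emph{$n$-variate $(n+k)$-sum} is a function $g(y)=\sum_{j=1}^{n+k}c_je^{a_j\cdot y}$ on $\R^n$, where the $c_j$ are nonzero reals and the $a_j$ are distinct points that affinely span $\R^n$. The set $\cA=\{a_1,\ldots,a_{n+k}\}$ is its \emph{spectrum}. For $k\geq2$, the \emph{girth} $\gamma(\cA)\in\{3,\ldots,n+2\}$ is the least cardinality of an affinely dependent subset of $\cA$. We write $Z_\R(g)$ for the zero set of $g$ in $\R^n$, and $N(g)$ for its number of connected components. We call $g$ \emph{smooth} if $\nabla g$ vanishes nowhere on $Z_\R(g)$. Finally, $M(n,k)$ is the maximum of $N(g)$ over all smooth $n$-variate $(n+k)$-sums. \dia
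\end{dfn}

By Sard's Theorem, almost every choice of coefficients gives a smooth $g$. The first upper bounds on $M(n,k)$ were exponential in $n$ \cite{kho,brs,bs09}. Forsg\aa rd, Nisse, and Rojas \cite{fnr} then stated a bound that is polynomial in $n$ for fixed $k$. Bihan, Humbert, and Tavenas \cite{bht} corrected a count of faces in that argument and proved, in our notation,
\begin{equation}\label{eq:bht}
M(n,k)\leq 8\cdot 2^{(k-2)(k-3)/2}(n+1)^{k-2}.
\end{equation}
It was not known whether any dependence on $n$ is needed here, and the solved cases suggest that it is not. Indeed, $M(n,1)\leq1$ and $M(n,2)\leq2$ (see \cite{bht}), and Deng, Rojas, and Russell \cite{drr} proved $M(n,3)\leq 3$, leaving $k=4$ open. Moreover, hypersurfaces built by combinatorial patchworking never have more than $k$ components \cite{bht}. Our main result shows that \eqref{eq:bht} is nevertheless close to the truth.

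\begin{thm}\label{thm:low}
Suppose $k\geq4$ and $n\geq1$, and set $q:=\lceil n/(k-3)\rceil$. Then there is a smooth $n$-variate $(n+k)$-sum $g$, with spectrum $\cA\subset\Z^n$ and exactly two negative coefficients, such that $Z_\R(g)$ has at least
\[
\left(q+\frac12\right)\left\lfloor\frac{2q+1}{3}\right\rfloor^{k-4}\ >\ \left(\frac{n}{2k-6}\right)^{k-3}
\]
compact connected components, and $\{g<0\}$ has at least this many bounded components. These lower bounds persist under small perturbations of the coefficients and exponents. Furthermore, we may require either $\gamma(\cA)=3$ or $\gamma(\cA)=n+2$.
\end{thm}

For instance, an $n$-variate polynomial with $n+4$ monomials can have $n+1$ compact components in its positive zero set. Our second result refines the dependence on $n$ in \eqref{eq:bht}.

\begin{thm}\label{thm:up}
Suppose $k\geq3$ and $g$ is a smooth $n$-variate $(n+k)$-sum with spectrum $\cA$. Then
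\[
N(g)\leq 2^{k(k+1)/2}\,(\gamma(\cA)+1)\,(n+k+1)^{k-3}.
\]
Furthermore, if $g$ has at least $k+1$ coefficients of each sign then $Z_\R(g)$ is connected.
\end{thm}

Combining these theorems with the results quoted above gives the following.

\begin{cor}
Fix $k$ and let $n\to\infty$. Then $M(n,k)$ is bounded if and only if $k\leq3$. For $k\geq4$ we have $M(n,k)=\Omega(n^{k-3})$ and $M(n,k)=O(n^{k-2})$. If we restrict to spectra of girth at most $\gamma_0$, for any fixed $\gamma_0\geq3$, then the maximal number of components is $\Theta(n^{k-3})$. \qed
\end{cor}

Theorems \ref{thm:low} and \ref{thm:up} are proved in Sections \ref{sub:low} and \ref{sub:up}. For unrestricted spectra we do not close the remaining gap of one factor of $n$.

For \emph{systems} of equations, lower bounds of the right order in $n$ go back to Bihan, Rojas, and Sottile \cite{brs}, and were recently improved by Bihan \cite{bihan}. They do not help here, since passing to a sum of squares makes $k$ grow with $n$. Theorem \ref{thm:low} also bears on the problem, posed by Feliu and Telek \cite{ft} (see also \cite{telek}), of bounding the number of components of $\{g<0\}$ through the signs of the coefficients. With one negative coefficient this set is convex. With two, taking $n=3s+1$ and $k=s+3$ in Theorem \ref{thm:low} gives at least $3^{t/4}/2$ components from $t=4s+4$ terms.

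\section{Background}\label{sec:back}
Our construction takes place on the Gale dual side of the problem \cite{bs07}, where $n$ counts linear forms instead of variables. The functions we use there are convex relatives of the potential whose gradient is the logarithmic Horn--Kapranov map \cite{kap}. The material in this section is standard convex analysis.

\begin{dfn}\label{dfn:ent}
An \emph{entropy function with $m$ terms on $\R^s$} is a function
\[
\Phi(x)=h(x)+\sum_{j=1}^m\ell_j(x)\log\ell_j(x)
\quad\text{on}\quad
\Omega=\{x\in\R^s\mid \ell_j(x)>0\text{ for all }j\},
\]
where $h,\ell_1,\ldots,\ell_m$ are affine functions, $\Omega\neq\emptyset$, and the gradients $\nabla\ell_j$ span $\R^s$. Its \emph{defect} is the function
\[
E_\Phi(p):=\frac{p^3}{3}+\inf_{x\in\Omega}\bigl(\Phi(x)-px_1\bigr),\qquad p\in\R. \quad\diamond
\]
\end{dfn}

For $w>0$ we have $w\ell\log\ell=(w\ell)\log(w\ell)-(w\log w)\ell$. So we may freely attach positive weights to the terms of an entropy function.

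\begin{prop}\label{prop:min}
An entropy function $\Phi$ is strictly convex, and the infimum defining $E_\Phi(p)$ is attained at a unique point of $\Omega$.
\end{prop}

\begin{proof}
The Hessian $\sum_j\nabla\ell_j\nabla\ell_j^\top/\ell_j$ is positive definite. Setting $0\log0=0$ extends $\Phi$ continuously to $\overline\Omega$. Since the $\nabla\ell_j$ span, there is a $c>0$ with $\max_j\ell_j(x)\geq c|x|$ for all large $x\in\overline\Omega$, so $\Phi$ grows faster than linearly. Hence $\Phi(x)-px_1$ has a minimizer in $\overline\Omega$. This cannot be a boundary point, because there the derivative toward any point of $\Omega$ is $-\infty$.
\end{proof}

\begin{ex}\label{ex:psi}
Throughout, we set $\psi(x):=\frac23x^{3/2}$ for $x>0$. For $p>0$, the function $\psi(x)-px+p^3/3$ attains its minimum at $x=p^2$, and the minimum is $0$. So $\psi$ has zero defect for $p>0$. While $\psi$ is not an entropy function, the formula
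\[
\psi''(x)=\frac1{2\pi}\int_0^\infty\frac{1}{x+u}\,\frac{du}{\sqrt u}
\]
shows that $\psi''$ is a positive superposition of the second derivatives of the terms $(x+u)\log(x+u)$. Our construction rests on these two facts. \dia
\end{ex}

The next lemma is a form of the duality of geometric programming \cite{dpz}.

\begin{lemma}\label{lem:dual}
Let $\Phi$ be an entropy function with $m$ terms on $\R^s$, and set $n:=m-s+1$. Then there are affine functions $\zeta_1,\ldots,\zeta_m,\Lambda,p$ on $\R^n$, with $p$ non-constant, such that
\[
H:=e^{\zeta_1}+\cdots+e^{\zeta_m}+\Lambda-\frac{p^3}{3}
\]
has the following properties:
\begin{enumerate}
\item For each $p_0\in\R$, the minimum of $H$ on $\{p=p_0\}$ exists and equals $-E_\Phi(p_0)$.
\item $H(y)\to+\infty$ when $|y|\to\infty$ with $p(y)$ bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing $h$, we can write $\Phi=h+\sum_j(\ell_j\log\ell_j-\ell_j)$. Let
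\[
L:=\Bigl\{(\zeta,p)\in\R^m\times\R\ \Bigm|\ \nabla h+\sum_j\zeta_j\nabla\ell_j=(p,0,\ldots,0)\Bigr\}.
\]
The $\nabla\ell_j$ span $\R^s$, so $L$ is an affine space of dimension $n$ on which $p$ takes every real value. We identify $L$ with $\R^n$. On $L$, the expression $\Lambda:=px_1-h(x)-\sum_j\zeta_j\ell_j(x)$ does not depend on $x$. Thus for every $x\in\Omega$,
\[
H=\sum_j\bigl(e^{\zeta_j}-\zeta_j\ell_j(x)\bigr)+px_1-h(x)-\frac{p^3}{3}.
\]
This gives (2), since all $\ell_j(x)>0$. Next, $e^\zeta-\zeta\ell\geq\ell-\ell\log\ell$, with equality at $\zeta=\log\ell$. So $H\geq px_1-\Phi(x)-p^3/3$ for all $x\in\Omega$, and hence $H\geq-E_\Phi(p)$. Finally, let $x$ be the minimizer from Proposition \ref{prop:min}, and set $\zeta_j:=\log\ell_j(x)$. Then $\nabla\Phi(x)=(p,0,\ldots,0)$, which says that $(\zeta,p)\in L$, and equality holds at this point.
\end{proof}

\begin{lemma}\label{lem:conv}
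Suppose $F$ is continuous on a closed ball $B$ and has its unique minimum at the center $x^*$. Suppose $F_\delta$ are convex functions whose domains contain $B$, and $F_\delta\to F$ uniformly on $B$ as $\delta\to0$. Then $\inf F_\delta\to F(x^*)$.
\end{lemma}

\begin{proof}
For small $\delta$ we have $F_\delta>F_\delta(x^*)$ on $\partial B$. By convexity, $F_\delta>F_\delta(x^*)$ outside $B$ as well. So $\inf F_\delta=\inf_BF_\delta$.
\end{proof}

\section{Quadrature, Composition, and the Proof of Theorem \ref{thm:low}}
By Lemma \ref{lem:dual}, we want an entropy function whose defect changes sign many times. We build it one variable at a time. Each new variable comes with $q$ new terms, and in the limit it composes the old defect with an arbitrary polynomial of degree about $2q/3$. Chebyshev polynomials then multiply the number of sign changes by this degree. The scheme is similar in spirit to the deformed products used to make polytopes with large shadows \cite{az}.

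In the next two lemmas $q\geq1$ is a fixed integer, $\delta\to0^+$, and
\[
\eps:=\delta^{2q+3/2}.
\]

\begin{lemma}\label{lem:quad}
Let $R$ and $P$ be real polynomials with $\deg R\leq2q+1$ and $\deg P\leq q$. For all small $\delta$ there are real numbers $\alpha,\beta,u_1,\ldots,u_q,w_1,\ldots,w_q,b_0,\ldots,b_q$, depending on $\delta$, with the following properties. The $u_i$ and $w_i$ tend to positive limits, $b_i=O(\eps\delta^{-q})$, and for $x=1+\delta\theta$ we have
\begin{align}
f_\delta(x):=\alpha+\beta x+\sum_{i=1}^qw_i(x+u_i)\log(x+u_i)&=\psi(x)+\eps R(\theta)+o(\eps),\label{eq:R}\\
b_0+\sum_{i=1}^qb_i\log(x+u_i)&=-\eps P(\theta)+o(\eps),\label{eq:P}
\end{align}
uniformly for $\theta$ in any bounded set.
\end{lemma}

\begin{proof}
Let $f(x)=\alpha+\beta x+\sum_iw_i(x+u_i)\log(x+u_i)$, and put $\tau_i:=1/(1+u_i)$ and $\omega_i:=w_i\tau_i$. Then $u_i,w_i>0$ if and only if $0<\tau_i<1$ and $\omega_i>0$. For small $z$ we have
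\[
f''(1+z)=\sum_{j\geq0}(-z)^j\sum_{i=1}^q\omega_i\tau_i^j,
\qquad
\psi''(1+z)=\sum_{j\geq0}(-z)^j\,\frac12\binom{2j}{j}4^{-j}.
\]
Now $\cos^{2j}(\vartheta/2)$ is a cosine polynomial of degree $j$ with constant term $\binom{2j}j4^{-j}$. Also, $\sum_{i=1}^q\cos\frac{l(2i-1)\pi}{2q}=0$ for $1\leq l\leq2q-1$. So the Gauss--Chebyshev nodes and weights
\[
\tau_i^*:=\cos^2\frac{(2i-1)\pi}{4q}\in(0,1),\qquad\omega_i^*:=\frac1{2q}
\]
satisfy $\sum_i\omega_i^*(\tau_i^*)^j=\frac12\binom{2j}j4^{-j}$ for $0\leq j\leq2q-1$. For these values, and suitable $\alpha$ and $\beta$, the functions $f$ and $\psi$ have the same Taylor polynomial of order $2q+1$ at $x=1$.

The Jacobian determinant of $(\omega,\tau)\mapsto(\sum_i\omega_i\tau_i^j)_{0\leq j\leq2q-1}$ is $\prod_i\omega_i$ times a confluent Vandermonde determinant. It is nonzero at $(\omega^*,\tau^*)$ because the $\tau_i^*$ are distinct. By the Inverse Function Theorem, every Taylor polynomial of order $2q+1$ close to that of $\psi$ comes from an $f$ with nearby parameters.

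As a polynomial in $x-1$, $\eps R((x-1)/\delta)$ has coefficients of size $O(\delta^{1/2})$. So we can choose $f=f_\delta$, with $(\omega,\tau)\to(\omega^*,\tau^*)$, such that
\[
f_\delta(x)-\psi(x)-\eps R((x-1)/\delta)
\]
vanishes to order at least $2q+2$ at $x=1$. The $(2q+2)$-th derivative of this function is that of $f_\delta-\psi$, and so is bounded on $[\frac12,\frac32]$ independently of $\delta$. The error in \eqref{eq:R} is therefore $O(\delta^{2q+2})=o(\eps)$.

For \eqref{eq:P}, note that the $j$-th derivative of $\log(x+u_i)$ at $x=1$ is $(-1)^{j-1}(j-1)!\,\tau_i^j$. By Vandermonde's determinant, the linear map sending $(b_0,\ldots,b_q)$ to the Taylor polynomial of order $q$ of $b_0+\sum_ib_i\log(x+u_i)$ at $x=1$ is invertible, and its inverse stays bounded as $\delta\to0$. Choose the $b_i$ so that this Taylor polynomial is $-\eps P((x-1)/\delta)$. Then $b_i=O(\eps\delta^{-q})$, and the error in \eqref{eq:P} is $O(\eps\delta^{-q}\delta^{q+1})=o(\eps)$.
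\end{proof}

\begin{lemma}\label{lem:comp}
\mbox{}
\begin{enumerate}
\item Suppose $R$ is a real polynomial with $\deg R\leq2q+1$. Then there are entropy functions $\Phi_\delta$ with $q$ terms on $\R$ such that, for each $\theta\in\R$,
\[
\eps^{-1}E_{\Phi_\delta}\bigl(\sqrt{1+\delta\theta}\,\bigr)\longrightarrow R(\theta).
\]
\item Suppose $P$ is a real polynomial with $3\deg P\leq2q+1$, and $\Phi$ is an entropy function with $m$ terms on $\R^s$. Then there are entropy functions $\Phi_\delta$ with $m+q$ terms on $\R^{s+1}$ such that, for each $\theta\in\R$,
\[
\eps^{-1}E_{\Phi_\delta}\bigl(\sqrt{1+\delta\theta}\,\bigr)\longrightarrow E_\Phi(P(\theta)).
\]
\end{enumerate}
In both cases, for each fixed small $\delta$, we have $E_{\Phi_\delta}(p)\to-\infty$ as $p\to+\infty$.
\end{lemma}

\begin{proof}
Fix $\theta$, set $p:=\sqrt{1+\delta\theta}$, and substitute $x=p^2+\sqrt\eps\,v$. For bounded $v$ we have $(x-1)/\delta=\theta+o(1)$, since $\sqrt\eps=o(\delta)$. By Example \ref{ex:psi} and $\psi''(1)=\frac12$, we also have $\psi(x)-px+p^3/3=\eps v^2/4+o(\eps)$. So \eqref{eq:R} yields
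\begin{equation}\label{eq:lim}
\eps^{-1}\left(f_\delta(x)-px+\frac{p^3}3\right)\longrightarrow\frac{v^2}4+R(\theta),
\end{equation}
uniformly for bounded $v$. Assertion (1) now follows from Lemma \ref{lem:conv}, with $\Phi_\delta:=f_\delta$.

For (2), note that $\deg P\leq q$, and apply Lemma \ref{lem:quad} to $P$ and $R:=P^3/3$. Let $\Omega$ be the domain of $\Phi$. For $x\in\R$ and $z\in\Omega$, set $X_i:=x+u_i+b_iz_1/w_i$ and
\[
\Phi_\delta(x,z):=\alpha+\beta x+\sum_{i=1}^qw_iX_i\log X_i+\Bigl(b_0-\sum_{i=1}^qb_i\Bigr)z_1+\eps\,\Phi(z).
\]
This is an entropy function with $m+q$ terms on $\R^{s+1}$, with first coordinate $x$. For $v$ bounded and $z$ in a compact subset of $\Omega$, all $X_i$ are positive when $\delta$ is small, and Taylor's Theorem gives
\[
w_iX_i\log X_i=w_i(x+u_i)\log(x+u_i)+b_iz_1\bigl(1+\log(x+u_i)\bigr)+O(b_i^2).
\]
Here $b_i^2=O(\eps^2\delta^{-2q})=O(\eps\delta^{3/2})=o(\eps)$. So by \eqref{eq:P},
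\[
\Phi_\delta(x,z)=f_\delta(x)-\eps P(\theta)z_1+\eps\,\Phi(z)+o(\eps).
\]
Combining this with \eqref{eq:lim}, we obtain
\[
\eps^{-1}\left(\Phi_\delta(x,z)-px+\frac{p^3}3\right)\longrightarrow\frac{v^2}4+\left(\Phi(z)-P(\theta)z_1+\frac{P(\theta)^3}3\right),
\]
uniformly on compact subsets of $\R\times\Omega$. The left side is convex in $(v,z)$, and its infimum is $\eps^{-1}E_{\Phi_\delta}(p)$. By Proposition \ref{prop:min}, the right side has a unique minimizer in $\R\times\Omega$, and its minimum is $E_\Phi(P(\theta))$. So Lemma \ref{lem:conv} proves (2).

For the last assertion fix $\delta$, and in case (2) also fix $z\in\Omega$. All large $x$ are then admissible, and $\Phi_\delta=O(x\log x)$. Taking $x=p^3$ shows that $E_{\Phi_\delta}(p)\leq-p^4+O(p^3\log p)$ as $p\to+\infty$.
\end{proof}

\begin{cor}\label{cor:osc}
Let $q_1,\ldots,q_s$ be positive integers, and set
\[
\mu:=(2q_1+1)\prod_{i=2}^s\left\lfloor\frac{2q_i+1}3\right\rfloor,\qquad\nu:=\lceil\mu/2\rceil.
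\]
Then there is an entropy function $\Phi$ with $q_1+\cdots+q_s$ terms on $\R^s$, and there are reals $p_0<p_1<\cdots<p_{2\nu}$, such that $E_\Phi(p_i)$ is negative for even $i$ and positive for odd $i$.
\end{cor}

\begin{proof}
We first obtain $p_0<\cdots<p_\mu$ with these signs, by induction on $s$. For $s=1$, apply Lemma \ref{lem:comp}(1) to a monic $R$ with $2q_1+1$ distinct real roots, and take $\delta$ small.

Suppose we have $\Phi$ and $p_0<\cdots<p_\mu$ for $q_1,\ldots,q_s$. Let $D:=\lfloor(2q_{s+1}+1)/3\rfloor\geq1$, let $T_D$ be the Chebyshev polynomial of degree $D$, and set
\[
P(\theta):=\frac{p_0+p_\mu}2-\frac{p_\mu-p_0}2\,T_D(-\theta).
\]
As $\theta$ runs from $-1$ to $1$, the value $P(\theta)$ starts at $p_0$ and traverses $[p_0,p_\mu]$ monotonically $D$ times, back and forth. So the preimage of $\{p_0,\ldots,p_\mu\}$ in $[-1,1]$ consists of points $\theta_0<\cdots<\theta_{D\mu}$ at which $E_\Phi\circ P$ alternates in sign, starting with a negative value. By Lemma \ref{lem:comp}(2) with $q=q_{s+1}$, for small $\delta$ the defect $E_{\Phi_\delta}$ has the same signs at the points $\sqrt{1+\delta\theta_i}$. This completes the induction.

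If the final $\mu$ is odd, the last assertion of Lemma \ref{lem:comp} provides one more point $p_{\mu+1}>p_\mu$ where the defect is negative.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:low}}\label{sub:low}
Let $s:=k-3$. Set $q_2=\cdots=q_s:=q$ and $q_1:=n-(s-1)(q-1)$. Since $s(q-1)<n$ we have $q_1\geq q$. The total number of terms is $m:=q_1+\cdots+q_s=n+s-1$. Take $\Phi$ and $p_0<\cdots<p_{2\nu}$ from Corollary \ref{cor:osc}. Then
\[
\nu\geq\left(q+\frac12\right)\left\lfloor\frac{2q+1}3\right\rfloor^{s-1}>\left(\frac q2\right)^s\geq\left(\frac n{2s}\right)^s,
\]
because $\lfloor(2q+1)/3\rfloor\geq q/2$ for all $q\geq1$. It remains to turn each positive value $E_\Phi(p_{2i-1})$ into a component.

Let $H:\R^n\to\R$ be the function from Lemma \ref{lem:dual}. For a large $\rho$, and $1\leq i\leq\nu$, consider the compact sets
\[
C_i:=\{y\in\R^n\mid p_{2i-2}\leq p(y)\leq p_{2i},\ |y|\leq\rho\}.
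\]
Their interiors are disjoint. By the two assertions of Lemma \ref{lem:dual}, $H$ has the following property:
\begin{equation}\tag{$*$}\label{eq:star}
\text{for each $i$, it is positive on $\partial C_i$ and negative at some interior point of $C_i$.}
\end{equation}
This property is stable under perturbations that are uniformly small on $\{|y|\leq\rho\}$.

For $\eta>0$, define
\begin{align*}
g_\eta&:=\sum_{j=1}^me^{\zeta_j}+\frac1{3\eta^3}\left(e^{3\eta^3\Lambda}-3e^{\eta p}+3e^{2\eta p}-e^{3\eta p}\right)\\
&\phantom{:}=\sum_{j=1}^me^{\zeta_j}+\frac{e^{3\eta^3\Lambda}-1}{3\eta^3}-\frac13\left(\frac{e^{\eta p}-1}{\eta}\right)^3.
\end{align*}
The second line shows that $g_\eta\to H$ uniformly on compact sets as $\eta\to0$. So $g_\eta$ satisfies \eqref{eq:star} for small $\eta$. The first line displays $g_\eta$ as a sum of $m+4=n+k$ terms $c_je^{a_j\cdot y}$, exactly two of them with negative coefficient. Three of the exponents have the form $a,2a,3a$ with $a\neq0$.

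Now perturb the exponents slightly, so that they become rational, distinct, and affinely spanning. We can do this either keeping three of them of the form $a,2a,3a$, or making every $n+1$ of them affinely independent. The girth is then $3$ or $n+2$, respectively. Next, perturb the coefficients slightly to make the sum smooth. Call the result $g$. It satisfies \eqref{eq:star}, as do all its small perturbations.

By \eqref{eq:star}, each $Z_\R(g)\cap C_i$ is nonempty, compact, and contained in the interior of $C_i$. It is thus open and closed in $Z_\R(g)$, and so contains a compact component of $Z_\R(g)$. Likewise, the interior of each $C_i$ contains a component of $\{g<0\}$. Finally, rescaling $y$ makes the exponents integral. \qed

\begin{ex}
When $k=4$ no composition is needed. After a translation of the variables, the function $H$ above is
\[
H(y)=\sum_{i=1}^nw_i\left(e^{y_i}-u_iy_i\right)-\frac13\Bigl(\beta'+\sum_{i=1}^nw_iy_i\Bigr)^3-\alpha'
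\]
for suitable constants $\alpha'$ and $\beta'$. Here $u_i$ is close to $\tan^2\frac{(2i-1)\pi}{4n}$ and $w_i$ is close to $(1+u_i)/(2n)$. The set $\{H<0\}$ has at least $n+1$ bounded components. \dia
\end{ex}

\section{Gale Duality, Rolle's Theorem, and the Proof of Theorem \ref{thm:up}}
For the upper bound, we first count the components of $\{g<0\}$ by critical points on the faces of a polytope of dimension at most $k-2$. This step is a version of Toland's duality \cite{toland} for differences of convex functions. We then bound the critical points by Khovanskii's method \cite{kho}, which Bihan and Sottile \cite{bs07} adapted to Gale dual systems. A short affine relation lowers one partial degree in that argument, and the next lemma records the gain.

\begin{lemma}\label{lem:rolle}
Let $\ell_1,\ldots,\ell_t$ be affine functions on $\R^d$, $d\geq1$, and suppose at most $\gamma$ of them depend on the last coordinate $z_d$. Let $\xi_1,\ldots,\xi_d$ be real linear combinations of $1,\log\ell_1,\ldots,\log\ell_t$. Then the system $\xi_1=\cdots=\xi_d=0$ has at most
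\[
d\,2^{d(d+1)/2}(\gamma+1)(t+1)^{d-1}
\]
non-degenerate solutions with all $\ell_j>0$.
\end{lemma}

\begin{proof}
Take any finite number $\nu$ of such solutions. For large $\rho$ they all lie in the set $\Omega:=\{|z|<\rho,\text{ all }\ell_j>0\}$. We will replace $\xi_d,\ldots,\xi_1$ in turn by polynomials $h_d,\ldots,h_1$, always keeping at least $\nu$ non-degenerate solutions in $\Omega$.

Suppose we have reached the system $(\xi_1,\ldots,\xi_i,h_{i+1},\ldots,h_d)$, and let $\mathcal J$ be its Jacobian determinant. Set $\Pi:=\prod_j\ell_j$. Each $\nabla\xi_l$ is a linear combination of the vectors $\nabla\ell_j/\ell_j$. So, expanding $\mathcal J$ by multilinearity, no $\ell_j$ occurs twice in the denominator of a nonzero term. Hence $\Pi\mathcal J$ is a polynomial, and $h:=(\rho^2-|z|^2)\Pi^2\mathcal J$ is a polynomial vanishing on $\partial\Omega$. The same expansion gives
\begin{equation}\label{eq:deg}
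\deg h\leq2t+2+\sum_{l>i}\deg h_l,\qquad\deg_{z_d}h\leq2\gamma+2+\sum_{l>i}\deg_{z_d}h_l.
\end{equation}

Let $C$ be the set of points of $\Omega$ where $h\neq0$ and all the equations other than $\xi_i=0$ hold. Then $C$ is a smooth curve on which $\xi_i$ has no critical point. So each component of $C$ is an open arc containing at most one solution. For every $\eta>0$ the set $C\cap\{|h|\geq\eta\}$ is compact, so $h$ tends to $0$ at both ends of each arc. Choose $\eta$ smaller than the values of $|h|$ at our $\nu$ solutions, and such that $\pm\eta$ are regular values of $h|_C$. Then $|h|=\eta$ at $2\nu$ or more points of $C$. So we can take $h_i$ to be one of $h-\eta$ and $h+\eta$.

By \eqref{eq:deg} and induction, $\deg h_i\leq2^{d-i}(2t+2)$ and $\deg_{z_d}h_i\leq2^{d-i}(2\gamma+2)$. B\'ezout's Theorem on $\Pro^{d-1}\times\Pro^1$ \cite{ms} says that $d$ polynomials, of degrees at most $A_i$ in $(z_1,\ldots,z_{d-1})$ and at most $B_i$ in $z_d$, have at most $\sum_iB_i\prod_{l\neq i}A_l$ isolated common zeros. Thus $\nu\leq d\,2^{d(d-1)/2}(2\gamma+2)(2t+2)^{d-1}$.
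\end{proof}

For the rest of this section, $g$ is an $n$-variate $(n+k)$-sum with coefficients of both signs.

\begin{dfn}
Let $\sigma_j:=\sign(c_j)$, $I:=\{j\mid c_j<0\}$, $J:=\{j\mid c_j>0\}$, and $r:=|I|$. Let $\Delta\subset\R^I$ and $\Delta'\subset\R^J$ be the standard simplices, and let $\pi:\R^{n+k}=\R^I\times\R^J\to\R^I$ be the projection. We set
\[
V:=\Bigl\{\lambda\in\R^{n+k}\ \Bigm|\ \sum_j\sigma_j\lambda_j=0,\ \sum_j\sigma_j\lambda_ja_j=0\Bigr\},\qquad G:=V\cap(\Delta\times\Delta').
\]
So $\dim V=k-1$, and $G$ is a (possibly empty) polytope of dimension at most $k-2$. On $G$ we define the continuous function
\[
\varphi(\lambda):=\sum_j\sigma_j\lambda_j\log\frac{\lambda_j}{|c_j|}.
\]
For nonempty $S\subseteq I$, let $\Delta_S$ be the face of $\Delta$ with vertex set $S$, and let $G_S$ be the face $G\cap\pi^{-1}(\Delta_S)$ of $G$. Let $\kappa_S$ be the number of critical points of the restriction of $\varphi$ to the relative interior $\relint G_S$. \dia
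\end{dfn}

\begin{lemma}\label{lem:crit}
If $r\geq k+1$ then $\{g<0\}$ is nonempty and connected. In all cases, $\{g<0\}$ has at most $r+\sum_S\kappa_S$ connected components.
\end{lemma}

\begin{proof}
Write $g=g_+-g_-$, where $g_+$ collects the positive terms. Recall that $\log\sum_je^{z_j}$ is the maximum of $\sum_j\lambda_j(z_j-\log\lambda_j)$ over the standard simplex. For $u\in\Delta$, set
\[
f(u,y):=\log g_+(y)-\sum_{i\in I}u_i\bigl(a_i\cdot y+\log|c_i|-\log u_i\bigr).
\]
Then $\min_uf(u,y)=\log g_+(y)-\log g_-(y)$, and $f$ is convex in each of $u$ and $y$ separately. The open subset $\{f<0\}$ of $\Delta\times\R^n$ projects onto $\{g<0\}$, and onto a relatively open set $U\subseteq\Delta$. Both projections are open maps with convex fibers. So $\{g<0\}$ and $U$ have the same number of components.

Now express $\log g_+$ as a maximum over $\Delta'$. The function being maximized is continuous, concave on the compact set $\Delta'$, and affine in $y$. So the Minimax Theorem \cite{sion} lets us exchange this maximum with the infimum over $y$, and we obtain
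\[
-\inf_yf(u,y)=\Psi(u):=\min\{\varphi(\lambda)\mid\lambda\in G,\ \pi(\lambda)=u\}.
\]
Here $\Psi=+\infty$ outside the polytope $K:=\pi(G)$. Thus $U=\{\Psi>0\}\supseteq\Delta\setminus K$.

If $r\geq k+1$ then $K$ has codimension at least $2$ in $\Delta$. So $U$ contains a connected dense subset of $\Delta$, and is therefore connected.

In general, each point of $\Delta\setminus K$ lies in an open half-space missing $K$, and this half-space contains a vertex of $\Delta$. So at most $r$ components of $U$ meet $\Delta\setminus K$. Let $W$ be any other component, so that $W\subseteq K$. It suffices to find a critical point, on some $\relint G_S$, lying over $W$.

The function $\Psi(u)+\sum_iu_i\log u_i$ is convex and finite on $K$. A finite convex function on a polytope is upper semicontinuous \cite[Thm.\ 10.2]{rock}. So $\Psi$ attains its maximum over $\overline W$ at some $u^*$. Since $\Psi(u^*)>0$, we have $u^*\in U\cap\overline W=W$. Let $S$ be the support of $u^*$. As $W$ is open in $\Delta$, a neighborhood of $u^*$ in $\Delta_S$ lies in $\pi(G_S)$. Hence $\pi$ maps the affine span of $G_S$ onto that of $\Delta_S$, and the fiber over $u^*$ meets $\relint G_S$.

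Let $\lambda^*$ minimize $\varphi$ on this fiber. If $\lambda^*\notin\relint G_S$, then some coordinate that is positive on $\relint G_S$ vanishes at $\lambda^*$. Its index lies in $J$, since $u_i^*>0$ for $i\in S$. The derivative of $\varphi$ at $\lambda^*$, toward a point of the fiber in $\relint G_S$, is then $-\infty$. This is impossible, so $\lambda^*\in\relint G_S$.

Along the fibers, $\varphi$ has positive definite Hessian. By the Implicit Function Theorem, the minimizer is thus a smooth function of $u\in\Delta_S$ near $u^*$. The derivative of $\varphi$ at $\lambda^*$ vanishes along the fiber. It also vanishes along this smooth section, because $u^*$ is a local maximum of $\Psi$. So $\lambda^*$ is a critical point of $\varphi$ on $\relint G_S$.
\end{proof}

\begin{cor}\label{cor:neg}
For $k\geq3$, the set $\{g<0\}$ has at most $2^kB$ connected components, where
\[
B:=(k-2)\,2^{(k-1)(k-2)/2}(\gamma(\cA)+1)(n+k+1)^{k-3}.
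\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:crit} we may assume $r\leq k$. Given finitely many components of $\{g<0\}$, choose a point in each. Increasing all the $c_j$ slightly shrinks $\{g<0\}$ and keeps these points inside it. So it suffices to prove the bound for almost all coefficient vectors with the given signs. We will show that $\kappa_S\leq B$ for such vectors. The corollary then follows, since $r\leq k\leq B$ gives $r+(2^r-1)B\leq2^kB$.

Let $d:=\dim G_S$, which we may assume is positive. Let $T$ be the set of $j$ such that $\lambda_j$ is not identically zero on $G_S$. Let $b^{(1)},\ldots,b^{(d)}\in V$ be a basis for the direction space of $G_S$. Since $\sum_j\sigma_jb^{(l)}_j=0$, the critical points counted by $\kappa_S$ are the solutions in $\relint G_S$ of
\begin{equation}\label{eq:gale}
\sum_{j\in T}\sigma_jb_j^{(l)}\log\lambda_j=\sum_{j\in T}\sigma_jb_j^{(l)}\log|c_j|,\qquad l=1,\ldots,d.
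\end{equation}
The right sides form a surjective linear function of $(\log|c_j|)_j$. By Sard's Theorem, all solutions are therefore non-degenerate for almost all coefficient vectors. If $d\leq k-3$ then Lemma \ref{lem:rolle}, with $\gamma=t=|T|\leq n+k$, gives $\kappa_S\leq B$.

Suppose now that $d=k-2$, so that $G_S$ spans $V$. A minimal affine relation with $\gamma(\cA)$ terms gives a vector $\lambda^0\in V$ with exactly $\gamma(\cA)$ nonzero coordinates. By minimality, the vectors of $V$ supported on these coordinates form a line. Since $\dim V\geq2$, there is thus an index $j_0\in T$ with $\lambda^0_{j_0}=0$.

The system \eqref{eq:gale} is invariant under positive scaling of $\lambda$. So we may instead count its solutions in the affine space $\{\lambda\in V\mid\lambda_{j_0}=1\}$. This space has dimension $d$ and is parallel to $\lambda^0$. Take $\lambda^0$ as its last coordinate direction. Then only $\gamma(\cA)$ of the $\lambda_j$ depend on the last coordinate, and Lemma \ref{lem:rolle} again gives $\kappa_S\leq B$.
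\end{proof}

\subsection{The Proof of Theorem \ref{thm:up}}\label{sub:up}
We may assume that both signs occur, since otherwise $Z_\R(g)$ is empty. Each component of $Z_\R(g)$ is a connected smooth hypersurface that is closed in $\R^n$. By the Jordan--Brouwer Separation Theorem, any $\nu$ of them cut $\R^n$ into $\nu+1$ regions. Each region contains a component of $\{g\neq0\}$. So $N(g)$ is strictly less than the total number of components of $\{g<0\}$ and $\{g>0\}$.

Applying Corollary \ref{cor:neg} to $g$ and $-g$ gives $N(g)<2^{k+1}B$. Since $k-2\leq2^{k-3}$, and
\[
(k+1)+(k-3)+\frac{(k-1)(k-2)}2=\frac{k(k+1)}2-1,
\]
the stated bound follows.

If each sign occurs at least $k+1$ times, then Lemma \ref{lem:crit} shows that $\{g<0\}$ and $\{g>0\}$ are both nonempty and connected. Hence $N(g)=1$. \qed

\begin{rem}
The factor $\gamma(\cA)+1$ enters only through faces $G_S$ of the top dimension $k-2$. We conjecture that it can be replaced by a function of $k$, so that $M(n,k)=\Theta(n^{k-3})$ for every fixed $k\geq3$. This holds for $k=3$ by \cite{drr}. The first open case is whether $M(n,4)=O(n)$. \dia
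\end{rem}

\end{document}
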